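\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{R\'enyi Equivocations up to a Vanishing Term:\\ A Poisson Law for Universal Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}
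\maketitle

\begin{abstract}
We sharpen the Hayashi--Tan asymptotics of the R\'enyi equivocation from an error of $o(n)$ to an error of $o(1)$. We treat every order $\alpha\in(0,1)$, both the divergence criterion and its Gallager form, and every rate strictly between the conditional entropy and the critical rate. The constant term is given by a fractional moment of a one-sided stable law, or of its lattice analogue. For a class of finite sources that includes all dependent sources with full support, we show that every universal$_2$ hash function has this same constant, and that no $\rme^{o(n)}$-almost universal$_2$ hash function has a better one. For the divergence criterion and a dense subclass of these sources, we prove that the constant is optimal among all hash functions. In the remaining cases we show that it is within $0.46/(1-\alpha)$ nats of the optimum, and within $0.122/(1-\alpha)$ nats for non-lattice sources. The proofs exploit the fact that editing a few symbols of the side information hardly changes its distribution.
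\end{abstract}

\begin{IEEEkeywords}
Equivocation, Privacy amplification, R\'enyi divergence, Universal hashing, Exact asymptotics, Poisson approximation
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Let $(A^n,E^n)$ be $n$ independent copies of a pair of finite random variables. A hash function $f_{X_n}$, selected by a public seed $X_n$, compresses $A^n$ to a key with $M_n\approx\rme^{nR}$ values. Hayashi and Tan~\cite{HT} measured the insecurity of this key by the R\'enyi divergence
\begin{equation}\label{eqn:intro}
C_\alpha=D_\alpha\big(P_{f_{X_n}(A^n),E^n,X_n}\,\big\|\,P_{\mathrm{mix}}\times P_{E^n}\times P_{X_n}\big),
\end{equation}
where $P_{\mathrm{mix}}$ is uniform. They also used the Gallager form $C_\alpha^\uparrow$, in which the reference law of $(E^n,X_n)$ is optimized. Each criterion equals $\log M_n$ minus a R\'enyi equivocation. Their first theorem concerns the smallest possible limit of $\frac1nC_\alpha$ and of $\frac1nC^\uparrow_\alpha$, and it asserts that almost universal$_2$ hashing attains these limits.

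\subsection{Motivations}
A statement about $\frac1nC_\alpha$ cannot distinguish hash functions whose leakages differ by $o(n)$. It leaves open whether a Toeplitz matrix is as good as a fully random function, and whether a carefully designed function is better than both.

For $\alpha>1$, and for $\alpha<1$ at very low or very high rates, these questions are easy (see Section~\ref{sec:remarks}). The difficult case is $\alpha<1$ at intermediate rates. There the criterion is governed by bins whose probability is carried by a few sequences of comparable weight. It therefore depends on collisions of all orders, whereas the universal$_2$ property constrains only pairs.

\subsection{Main Contributions}
We obtain three results in this intermediate range.
\begin{enumerate}
\item We evaluate $C_\alpha$ and $C_\alpha^\uparrow$ up to $o(1)$ for \emph{every} universal$_2$ hash function (Theorem~\ref{thm:univ}(A)). The answer does not depend on the family. This holds under a mild condition, which every dependent source with full support satisfies. It fails without side information.
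\item We prove a matching converse for all $\rme^{o(n)}$-almost universal$_2$ hash functions (Theorem~\ref{thm:univ}(B)).
\item We prove a matching converse for $C_\alpha$ and \emph{arbitrary} hash functions on a dense class of finite sources (Theorem~\ref{thm:all}(A)). An example is a bit that the eavesdropper usually sees through a binary symmetric channel and occasionally learns with certainty.
\end{enumerate}
One would like the third result for both criteria and for every source covered by the first. We do not prove this. In that generality we locate the unrestricted optimum within a small explicit constant (Theorem~\ref{thm:all}(B)).

\subsection{Related Works}
The argument of~\cite{HT} has a gap for $\alpha<1$ below the critical rate; see~\cite{HTcorr} and the discussion in~\cite{RT}. Li, Li and Yu~\cite{LLY} determined the first-order limit for $C_\alpha$ and all $\alpha\in(0,\infty)$. Berta and Yao~\cite{BY} independently treated $\alpha=1/2$. Our first-order term agrees with~\cite{LLY}, and it differs from the expression originally printed in~\cite{HT}. First-order results without side information are due to Yu and Tan~\cite{YT}, and results for quantum side information appear in~\cite{LY,RT,LQZ}. Berta, Cheng and Tomamichel~\cite{BCT} found the limits of both criteria when $R$ is within $O(n^{-1/2})$ of the conditional entropy. At a fixed intermediate rate, these works determine the criteria up to $o(n)$. Our proofs do not depend on them.

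Several ideas come from probability theory. For a fully random function, the weight of a bin resembles the partition function of the random energy model, whose Poisson and stable limits are classical~\cite{BKL}. That invariance under independent displacements forces Poisson statistics goes back to Liggett~\cite{Liggett} and to Ruzmaikina and Aizenman~\cite{RA}. Our displacements are not independent, and handling their dependence is the main work of this paper. Lemma~\ref{lem:pos} is in the spirit of Talagrand's positivity principle for spin glasses~\cite{Tal}, and Lemma~\ref{lem:orthant} uses Lindeberg's replacement method. For general inputs, the bin loads of a universal$_2$ function can be very different from those of a random function~\cite{Alon}.

\subsection{Paper Organization}
Section~\ref{sec:prelims} defines the quantities in the expansion. Sections~\ref{sec:univ} and~\ref{sec:all} state the results for almost universal$_2$ and for arbitrary hash functions. Section~\ref{sec:oneshot} states two bounds that do not involve the blocklength, and Section~\ref{sec:proofs} derives the theorems from them. Section~\ref{sec:concl} concludes. The proofs of the two bounds and of a local limit estimate are in the Appendices.

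\section{Preliminaries and Information Measures}\label{sec:prelims}

\subsection{R\'enyi Security Criteria}
The alphabets $\calA$ and $\calE$ are finite, $P_E(e)>0$ for all $e$, and logarithms are natural. We write $|t|^+=\max\{t,0\}$ and $M=M_n$. A \emph{hash function} is a random map $f=f_{X_n}:\calA^n\to\{1,\dots,M\}$ that is independent of the source. Elements of $\calA^n$ are \emph{words}, and the sets $f^{-1}(m)$ are \emph{bins}.

Let $Z_m:=P^n_{A|E}(f^{-1}(m)|E^n)$. For $\alpha\in(0,1)$ and $\beta\in\{\alpha,1\}$, define
\begin{equation}\label{eqn:C}
C_{\alpha,\beta}(f):=-\frac{\alpha}{\beta(1-\alpha)}\log\bbE\bigg[\Big(\frac1M\sum_{m}(MZ_m)^\alpha\Big)^{\beta/\alpha}\bigg].
\end{equation}
Then $C_{\alpha,\alpha}=C_\alpha$ and $C_{\alpha,1}=C_\alpha^\uparrow$, so we can treat both criteria at once.

\subsection{The Tilted Source}
We assume the following condition.

\begin{condition}\label{cond:1}
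There are $e_0,e_1\in\calE$ such that $P_{A|E=e_0}$ and $P_{A|E=e_1}$ are different and have the same support.
\end{condition}

If $P_{AE}$ has full support, this says only that $A$ and $E$ are dependent.

For $\gamma\in[\alpha,1]$, put $N(e):=\sum_aP_{A|E}(a|e)^\gamma$ and define $Q_{AE}$ by
\begin{equation}
Q_{A|E}(a|e):=\frac{P_{A|E}(a|e)^\gamma}{N(e)},\qquad Q_E(e)\propto P_E(e)N(e)^{\beta/\gamma}.
\end{equation}
For $\gamma<1$, the normalization of $Q_E$ is expressed by the two-parameter conditional entropy of~\cite{HT},
\begin{equation}
H_{\gamma|\gamma/\beta}:=\frac{\gamma}{\beta(1-\gamma)}\log\sum_eP_E(e)N(e)^{\beta/\gamma}.
\end{equation}
Let $\eta(e)$ be the Shannon entropy of $Q_{A|E=e}$. With moments taken under $Q_{AE}$, set
\begin{equation}
R(\gamma):=\bbE[\eta(E)],\qquad V_1:=\mathsf{Var}[\eta(E)],\qquad V_2:=\bbE\big[(\log Q_{A|E}(A|E)+\eta(E))^2\big].
\end{equation}
Condition~\ref{cond:1} implies $V_2>0$. The derivative of $R(\gamma)$ with respect to $1/\gamma$ is $\beta V_1+\gamma V_2>0$. Hence $R(\gamma)$ decreases strictly from the \emph{critical rate} $\hat R:=R(\alpha)$ to $R(1)=H(A|E|P_{AE})$. For a rate $R$ strictly between these values, we fix the unique $\gamma\in(\alpha,1)$ with $R(\gamma)=R$.

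\subsection{The Constant Term}
Let $h$ be the largest positive number such that $\log Q_{A|E}(a|e)-\log Q_{A|E}(a'|e)\in h\bbZ$ whenever both probabilities are positive. If there is no such number, set $h=0$ and call the source \emph{non-lattice}. For $w\in\bbR$, let $\ell_w$ be the measure with mass $h$ at each point of $w+h\bbZ$, or Lebesgue measure if $h=0$. Define
\begin{align}
\calI[F]&:=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty F(\lambda)\lambda^{-1-\alpha}\,\rmd\lambda,\qquad g_\lambda(u):=1-\exp(-\lambda\rme^{u/\gamma}),\\
\Theta(w)&:=\calI\bigg[1-\exp\Big(-\int g_\lambda(u)\rme^{-u}\,\ell_w(\rmd u)\Big)\bigg].
\end{align}
Since $\calI[1-\rme^{-\lambda y}]=y^\alpha$, the number $\Theta(w)$ is the $\alpha$-th moment of $\sum_j\rme^{U_j/\gamma}$, where $\{U_j\}$ is a Poisson process with intensity $\rme^{-u}\ell_w(\rmd u)$. For $h>0$, the function $\Theta$ is positive, continuous and $h$-periodic. For $h=0$, the sum is $\gamma$-stable, the inner integral equals $\Gamma(1-\gamma)\lambda^\gamma$, and
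\begin{equation}\label{eqn:theta0}
\Theta=\Gamma(1-\gamma)^{\alpha/\gamma}\,\frac{\Gamma(1-\alpha/\gamma)}{\Gamma(1-\alpha)} .
\end{equation}

For $\be\in\calE^n$, put
\begin{equation}
x_n:=\frac{nR-\sum_i\eta(e_i)}{\sqrt n},\qquad c_n:=\frac{\rme^{-x_n^2/(2V_2)}}{\sqrt{2\pi V_2}},\qquad w_n:=\log(M\sqrt n)+\sum_i\log\max_aQ_{A|E}(a|e_i).
\end{equation}
These depend only on the type of $\be$. Finally, define
\begin{equation}\label{eqn:Kn}
K_n:=-\frac{\alpha}{\beta(1-\alpha)}\log\bbE_{Q_E^n}\Big[c_n^{\beta/\gamma}\,\Theta(w_n-\log c_n)^{\beta/\alpha}\Big].
\end{equation}
Under $Q_E^n$, the variable $x_n$ converges in distribution to $\mathcal N(0,V_1)$. Thus $K_n$ is bounded. In the non-lattice case, a Gaussian integral and~\eqref{eqn:theta0} give
\begin{equation}\label{eqn:K}
\lim_{n\to\infty}K_n=\frac1{1-\alpha}\bigg[\log\frac{\Gamma(1-\alpha)}{\Gamma(1-\alpha/\gamma)}+\frac\alpha\gamma\log\frac{\sqrt{2\pi V_2}}{\Gamma(1-\gamma)}+\frac{\alpha}{2\beta}\log\Big(1+\frac{\beta V_1}{\gamma V_2}\Big)\bigg].
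\end{equation}

\section{Asymptotics of the Equivocation under Universal Hashing}\label{sec:univ}

\begin{definition}[\cite{CW,HT}]
A hash function is \emph{$\epsilon$-almost universal$_2$} if any two distinct words collide with probability at most $\epsilon/M$. It is \emph{universal$_2$} if this holds with $\epsilon=1$.
\end{definition}

\begin{theorem}[Exact Asymptotics of the Equivocation]\label{thm:univ}
Assume Condition~\ref{cond:1}. Let $\alpha\in(0,1)$, $\beta\in\{\alpha,1\}$, $H(A|E|P_{AE})<R<\hat R$ and $\log M_n=nR+o(\sqrt n)$. Define
\begin{equation}\label{eqn:Cstar}
C_n^*:=\frac{\alpha(1-\gamma)}{\gamma(1-\alpha)}\big(\log M_n-nH_{\gamma|\gamma/\beta}\big)+\frac{\alpha}{2\gamma(1-\alpha)}\log n+K_n .
\end{equation}
Let $f_{X_n}$ be any sequence of $\epsilon_n$-almost universal$_2$ hash functions.
\begin{itemize}
\item Case (A): If $\limsup_n\epsilon_n\le1$, then $C_{\alpha,\beta}(f_{X_n})=C_n^*+o(1)$.
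\item Case (B): If $\log\epsilon_n=o(n)$, then $C_{\alpha,\beta}(f_{X_n})\ge C_n^*-o(1)$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:proofs}.

\subsection{Remarks on Theorem~\ref{thm:univ}}\label{sec:remarks}
The sequence in Case (A) is arbitrary, so the error term is uniform over all universal$_2$ families. In particular, Toeplitz hashing and fully random binning leak the same amount up to $o(1)$.

As an example, let $A$ be a uniform bit and let $E$ be the output of a binary symmetric channel with crossover probability $p\in(0,1/2)$. Put $q=p^\gamma/(p^\gamma+(1-p)^\gamma)$. Then $R$ is the binary entropy of $q$, and $h=\log\frac{1-q}q$, $V_1=0$ and $V_2=q(1-q)h^2$. The expectation in~\eqref{eqn:Kn} disappears, and $K_n$ is a periodic function of $\log(M_n\sqrt n)+n\log(1-q)$.

Neither hypothesis of Case (A) can be dropped. Section~\ref{sec:example} shows this for Condition~\ref{cond:1}. For the hypothesis on $\epsilon_n$, take $h=0$ and use a universal$_2$ function into half of the bins. This function is $2$-almost universal$_2$, and its criterion exceeds $C_n^*$ by $\big(1-\frac{\alpha(1-\gamma)}{\gamma(1-\alpha)}\big)\log2+o(1)$.

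Outside the range of Theorem~\ref{thm:univ}, precision $o(1)$ is elementary for universal$_2$ hashing.
\begin{itemize}
\item For $\alpha\in(1,2]$, the bounds in \cite[Lemma~1]{HT} and data processing agree up to $o(1)$, unless $R$ equals the relevant conditional R\'enyi entropy.
\item For $\alpha<1$ and $R<H(A|E|P_{AE})$, the same bounds and monotonicity in the order give $C_{\alpha,\beta}=o(1)$.
\item For $\alpha<1$ and $R>\hat R$, we have $C_{\alpha,\beta}=\log M_n-nH_{\alpha|\alpha/\beta}+o(1)$, which is the data processing bound.
\end{itemize}
To check the last item, take $\gamma=\alpha$. The excess over the data processing bound is $-\frac{\alpha}{\beta(1-\alpha)}\log\bbE_{Q_E^n}[T^{\beta/\alpha}]$, where $T=\sum_m\big(\sum_{\ba\in f^{-1}(m)}Q_{A|E}^n(\ba|\be)^{1/\alpha}\big)^\alpha\le1$. Fix $R'\in(\hat R,R)$. The words with $Q^n_{A|E}(\ba|\be)\ge\rme^{-nR'}$ carry mass $1-o(1)$ on average. Each collides with another such word with probability at most $\rme^{nR'}/M\to0$. Hence $\bbE T\to1$.

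\section{Asymptotics of the Equivocation under Arbitrary Hashing}\label{sec:all}

The exact converse for arbitrary hash functions uses a stronger condition.

\begin{condition}\label{cond:2}
Condition~\ref{cond:1} holds with letters $e_0,e_1$ for which $P_{A|E}(a|e_1)/P_{A|E}(a|e_0)$ takes exactly two values on the common support. Moreover, if $\calD$ is the set where it takes the smaller value, there is $e_2\in\calE$ such that $P_{A|E=e_2}$ equals $P_{A|E=e_0}$ conditioned on $\calD$.
\end{condition}

For binary $A$, this holds whenever there are two different posteriors with full support and some value of $E$ determines $A$. Indeed, one labels $e_0$ and $e_1$ so that $\calD$ consists of the determined letter. Any source with $|\calA|\ge2$ can be made to satisfy Condition~\ref{cond:2} by adding three letters of arbitrarily small probability to $\calE$. In this sense the condition is dense.

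\begin{theorem}[Optimal Equivocation]\label{thm:all}
In the setting of Theorem~\ref{thm:univ}, let the infima range over all hash functions $\calA^n\to\{1,\dots,M_n\}$.
\begin{itemize}
\item Case (A): If Condition~\ref{cond:2} holds and $\beta=\alpha$, then
\begin{equation}
\inf_{f}C_{\alpha}(f)=C_n^*+o(1).
\end{equation}
\item Case (B): Under Condition~\ref{cond:1} alone, for both values of $\beta$,
\begin{equation}
C_n^*-\frac{d}{1-\alpha}-o(1)\le\inf_fC_{\alpha,\beta}(f)\le C_n^*+o(1).
\end{equation}
Here $d=-\log\Gamma(2-\alpha/\gamma)<0.122$ if $h=0$, and $d=-\log(1-\rme^{-1})<0.46$ if $h>0$.
\end{itemize}
The upper bounds are attained by every sequence of universal$_2$ hash functions.
\end{theorem}

The proof is in Section~\ref{sec:proofs}. In Case (A), knowing the source does not help the designer of the hash function even in the constant term.

\section{One-Shot Bounds}\label{sec:oneshot}

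Both bounds concern the following model. Let $v$ be a positive distribution on a finite set $\calB$. Let $\xi:\calB\to\bbR$ be non-constant, with $\sum_bv(b)\rme^{\xi(b)}=1$. Each element $j$ of a finite set $\calS$ has a \emph{level} $u_j\in\bbR$. Draw $k$ independent columns $(A_{j,t})_{j\in\calS}$, $1\le t\le k$, from a law $\pi$ on $\calB^{\calS}$, and write $(A_j)_{j\in\calS}$ for a generic column. For $g:\bbR\to[0,1]$, put
\begin{equation}\label{eqn:p}
S_j:=\sum_{t=1}^k\xi(A_{j,t}),\qquad p(u):=\bbE\, g\Big(u+\sum_{t=1}^k\xi(B_t)\Big),
\end{equation}
where $B_1,\dots,B_k$ are independent with law $v$.

\subsection{One-Shot Bound for Almost Universal Hash Functions}

\begin{lemma}\label{lem:poisson}
Fix $v$, $\xi$, numbers $\kappa,W>0$, and a continuous $g$ with compact support. There is a sequence $\omega_k\to0$ with the following property. Suppose that the $A_j$ are pairwise independent with law $v$, that $u_j\le-\kappa k/2$ for all $j$, and that $\sum_j\rme^{u_j}\le W^2\sqrt k$. Then
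\begin{equation}\label{eqn:poisson}
\bigg|\bbE\prod_{j\in\calS}\big(1-g(u_j+S_j)\big)-\exp\Big(-\sum_{j\in\calS}p(u_j)\Big)\bigg|\le\omega_k .
\end{equation}
\end{lemma}

The left side of~\eqref{eqn:poisson} is continuous in $\pi$ and in the levels. Suppose that $k$ is fixed, $|\calS|$ is bounded and the levels lie in a compact interval. By compactness, \eqref{eqn:poisson} then holds with $\omega_k+o(1)$ if the one- and two-dimensional marginals of $\pi$ merely converge to $v$ and $v\times v$.

\subsection{One-Shot Bound for Arbitrary Hash Functions}

\begin{lemma}\label{lem:orthant}
Suppose that $\xi$ takes two values, the smaller one on $\calD$, and that $g$ is non-decreasing. Let $\eps\in(0,1)$. If
\begin{equation}
\pi\{A_j\in\calD\text{ for all }j\in T\}\ge(1-\eps)\,v(\calD)^{|T|}\qquad\text{for all }T\subseteq\calS,
\end{equation}
then $\bbE\prod_j(1-g(u_j+S_j))\ge(1-\eps)^k\prod_j(1-p(u_j))$.
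\end{lemma}

\section{Proofs of the Asymptotic Results}\label{sec:proofs}

\emph{Notation:} From now on, $\be$ has law $Q_E^n$ and is independent of $f$. We write $I(\be,e):=\{i:e_i=e\}$. Let $\calG_n$ be the set of sequences whose type is within $n^{-1/3}$ of $Q_E$ in each coordinate. By Hoeffding's inequality, $Q_E^n(\calG_n^c)$ decays faster than any power of $n$. Estimates for a given sequence are asserted uniformly over $\calG_n$.

\subsection{Reduction to a Laplace Transform}\label{sec:reduction}
Define the \emph{level} of a word and the measure of levels by
\begin{equation}
u(\ba,\be):=\log\big(M\sqrt n\,Q^n_{A|E}(\ba|\be)\big),\qquad\nu_{\be}:=\frac1M\sum_{\ba}\delta_{u(\ba,\be)} .
\end{equation}
Words of level $-\infty$ are ignored. Put
\begin{equation}
Y_m:=\sum_{\ba\in f^{-1}(m)}\rme^{u(\ba,\be)/\gamma},\qquad\bar Y:=\frac1M\sum_mY_m^\alpha .
\end{equation}
We have $Z_m=\big(\prod_iN(e_i)/(M\sqrt n)\big)^{1/\gamma}Y_m$. Substituting this into~\eqref{eqn:C} gives the exact identity
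\begin{equation}\label{eqn:exact}
C_{\alpha,\beta}(f)=C_n^*-K_n-\frac{\alpha}{\beta(1-\alpha)}\log\bbE\big[\bar Y^{\beta/\alpha}\big].
\end{equation}
Concavity and subadditivity give $\bar Y\le(\frac1M\sum_mY_m^\gamma)^{\alpha/\gamma}\le n^{\alpha/(2\gamma)}$. Hence $\calG_n^c$ contributes $o(1)$ to the expectation in~\eqref{eqn:exact}.

\begin{lemma}\label{lem:levels}
If $V_2>0$, then uniformly over $\be\in\calG_n$:
\begin{itemize}
\item[(a)] $\int_{[y,y+1]}\rme^u\,\nu_{\be}(\rmd u)=O(1)$, uniformly in $y\in\bbR$;
\item[(b)] $\int\zeta\,\rmd\nu_{\be}=c_n\int\zeta(u)\rme^{-u}\ell_{w_n}(\rmd u)+o(1)$ for each continuous $\zeta$ with compact support.
\end{itemize}
\end{lemma}

For $g:\bbR\to[0,1]$, define
\begin{equation}
\phi(g,\be):=\frac1M\sum_m\prod_{\ba\in f^{-1}(m)}\big(1-g(u(\ba,\be))\big),\qquad\psi(g,\be):=\int g\,\rmd\nu_{\be}.
\end{equation}
We omit $\be$ when it is clear. Then $\bar Y=\calI[1-\phi(g_\lambda)]$. If the levels in a bin formed a Poisson process, $\phi$ would equal $\rme^{-\psi}$. The next statement is the core of the paper.

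\begin{proposition}\label{prop:main}
Fix $\lambda>0$, and write $\phi=\phi(g_\lambda)$ and $\psi=\psi(g_\lambda)$.
\begin{itemize}
\item[(i)] In Case (B) of Theorem~\ref{thm:univ}, $|\rme^{-\psi}-\phi|^+\to0$ in probability.
\item[(ii)] In Case (A) of Theorem~\ref{thm:univ}, $\phi-\rme^{-\psi}\to0$ in probability.
\item[(iii)] Under Condition~\ref{cond:2}, $\liminf_n\bbE[\phi-\rme^{-\psi}]\ge0$ for every sequence of hash functions.
\end{itemize}
\end{proposition}

\subsection{Proofs of Theorems~\ref{thm:univ} and~\ref{thm:all}}
We assume Proposition~\ref{prop:main} for now. We have $g_\lambda(u)\le\min\{1,\lambda\rme^{u/\gamma}\}$ and $\gamma<1$. The union bound and Lemma~\ref{lem:levels}(a) therefore give
\begin{equation}\label{eqn:dom}
0\le1-\phi(g_\lambda)\le\min\{1,\psi(g_\lambda)\}\le\min\{1,O(\lambda^\gamma)\}.
\end{equation}
The right side is integrable against $\lambda^{-1-\alpha}\rmd\lambda$, because $\alpha<\gamma$. Thus $\bar Y$ and $\Pi:=\calI[1-\rme^{-\psi(g_\lambda)}]$ are bounded on $\calG_n$, and dominated convergence applies inside $\calI$.

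By Lemma~\ref{lem:levels}(a), the tails of $g_\lambda$ are uniformly negligible, so Lemma~\ref{lem:levels}(b) extends to $\zeta=g_\lambda$. Shifting $u$ by $\log c_n$ and rescaling $\lambda$ by $c_n^{1/\gamma}$, we obtain
\begin{equation}\label{eqn:Pi}
\Pi=c_n^{\alpha/\gamma}\,\Theta(w_n-\log c_n)+o(1).
\end{equation}
The expectation in~\eqref{eqn:Kn} is bounded away from zero. By~\eqref{eqn:exact} and~\eqref{eqn:Pi}, it therefore suffices to compare the $(\beta/\alpha)$-th moments of $\bar Y$ and $\Pi$ on $\calG_n$.

\subsubsection{Direct Parts}
Proposition~\ref{prop:main}(ii) gives $\bbE[|\bar Y-\Pi|;\calG_n]\to0$. This proves Theorem~\ref{thm:univ}(A) and the upper bounds in Theorem~\ref{thm:all}.

\subsubsection{Converse Parts}
Proposition~\ref{prop:main}(i) gives $\bbE[|\bar Y-\Pi|^+;\calG_n]\to0$, which proves Theorem~\ref{thm:univ}(B). Proposition~\ref{prop:main}(iii) and Fatou's lemma give $\limsup_n\bbE[\bar Y-\Pi;\calG_n]\le0$. Applied to a sequence that approaches the infimum, this proves Theorem~\ref{thm:all}(A).

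For Theorem~\ref{thm:all}(B), inequality~\eqref{eqn:dom} gives $\bar Y\le\calI[\min\{1,\psi(g_\lambda)\}]$ for every $f$. Since $\min\{1,y\}\le(1-\rme^{-y})/(1-\rme^{-1})$, we get $\bar Y\le\Pi/(1-\rme^{-1})$. If $h=0$, then $\psi(g_\lambda)=b\lambda^\gamma+o(1)$ with $b=c_n\Gamma(1-\gamma)$, and
\begin{equation}
\calI[\min\{1,b\lambda^\gamma\}]=\frac{b^{\alpha/\gamma}}{(1-\alpha/\gamma)\Gamma(1-\alpha)}=\frac{\calI[1-\rme^{-b\lambda^\gamma}]}{\Gamma(2-\alpha/\gamma)} .
\end{equation}
In both cases $\bar Y\le\rme^d\,\Pi+o(1)$, and~\eqref{eqn:exact} gives the lower bound. The numerical value follows from $\min_{[1,2]}\Gamma>0.8856$. \hfill$\square$

\subsection{Editing the Side Information}
Write $v_r:=Q_{A|E=e_r}$ for the letters in Conditions~\ref{cond:1} and~\ref{cond:2}. Both conditions pass from $P_{A|E}$ to $Q_{A|E}$, with the same set $\calD$.

Fix $k$ and $e_\star\in\{e_1,e_2\}$. Given $\be$, draw positions $i_1,\dots,i_k$ independently and uniformly from $I(\be,e_0)$. Let $\be'$ be obtained by writing $e_\star$ at these positions. We call this the \emph{edit to $e_\star$}. The positions are distinct with probability $1-o(1)$.

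\begin{lemma}\label{lem:edit}
Up to $o(1)$ in total variation, $(\be,\be',i_1,\dots,i_k)$ can also be generated as follows. Draw $\be'$ from $Q_E^n$, draw the $i_t$ independently and uniformly from $I(\be',e_\star)$, and write $e_0$ at these positions.
\end{lemma}
\begin{proof}
For an outcome with distinct positions, the ratio of its probabilities under the two descriptions is
\begin{equation}
\bigg(\frac{Q_E(e_0)\,|I(\be',e_\star)|}{Q_E(e_\star)\,|I(\be,e_0)|}\bigg)^k .
\end{equation}
This tends to $1$ uniformly over $\be\in\calG_n$.
\end{proof}

We may assume $\epsilon_n\ge1$, and we set $\epsilon_n=1$ for arbitrary hash functions. Choose $\delta_n\to0$ with $n\delta_n^2/\log(n\epsilon_n)\to\infty$. Call a word \emph{typical} for $\be$ if, for every $e$, its empirical distribution on $I(\be,e)$ is within $\delta_n$ of $Q_{A|E=e}$ in each coordinate. Call a pair of words \emph{typical} if the same holds for its joint empirical distribution and $Q_{A|E=e}\times Q_{A|E=e}$.

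\begin{lemma}\label{lem:typical}
Fix $L$, and consider only words of level at least $-L$.
\begin{itemize}
\item[(a)] There are $o(M)$ atypical words and $o(M^2)$ atypical ordered pairs.
\item[(b)] If $f$ is $\epsilon_n$-almost universal$_2$, the expected number of atypical pairs of distinct words that share a bin is $o(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
By Hoeffding's inequality, a word or a pair drawn independently from $Q^n_{A|E}(\cdot|\be)$ is atypical with probability $o(1/(n\epsilon_n))$. Each word under consideration has probability at least $\rme^{-L}/(M\sqrt n)$. Hence there are $o(M)$ atypical words and $o(M^2/\epsilon_n)$ atypical pairs. For (b), multiply the latter count by $\epsilon_n/M$.
\end{proof}

For an arbitrary hash function, the words in a bin may be correlated. Under Condition~\ref{cond:2}, the next lemma shows that the correlation has a favorable sign. For a set $T$ of words, let $\theta(T,\be)$ be the fraction of positions in $I(\be,e_0)$ at which every word of $T$ has its letter in $\calD$. Put $\rho:=v_0(\calD)$.

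\begin{lemma}\label{lem:pos}
Assume Condition~\ref{cond:2}. Fix $L$, $r$ and $\eps\in(0,1)$, and take any sequence of hash functions. Let $m$ be a uniformly random bin. With probability $1-o(1)$, every set $T$ of at most $r$ words in bin $m$ with levels in $[-L,L]$ satisfies
\begin{equation}
\theta(T,\be)\ge(1-\eps)\rho^{|T|}.
\end{equation}
\end{lemma}
\begin{proof}
Apply the edit to $e_2$. By Lemma~\ref{lem:edit}, it suffices to bound the probability that a violating set $T$ exists for $\be'$. We may assume that the positions are distinct.

A word with finite level for $\be'$ has its letters at $i_1,\dots,i_k$ in $\calD$, and the edit raised its level by exactly $k\log(1/\rho)$. Also, $\theta(T,\be)=\theta(T,\be')+O(k/n)$. For large $n$, a violating set of size $j$ therefore has three properties:
\begin{enumerate}
\item its words lie in bin $m$, and their levels for $\be$ lie in $k\log\rho+[-L,L]$;
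\item $\theta(T,\be)\le(1-\eps/2)\rho^j$;
\item all its words have letters in $\calD$ at all $k$ positions.
\end{enumerate}
By Lemma~\ref{lem:levels}(a), the mean number of words as in 1) is $O(\rho^{-k})$, with a constant independent of $k$. Except with probability $O(1/k)$, there are thus at most $k\rho^{-k}$ of them. Given $(f,\be,m)$, a set satisfying 2) satisfies 3) with probability at most $(1-\eps/2)^k\rho^{jk}$. By the union bound, the probability of a violation is at most
\begin{equation}
O(1/k)+rk^r(1-\eps/2)^k+o(1).
\end{equation}
Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
The proof has five steps. The first two apply to every hash function.

\emph{Step 1: Truncation.} Replacing $g_\lambda$ by $g$ changes $\phi$ and $\psi$ by at most $\int|g-g_\lambda|\,\rmd\nu_{\be}$. By Lemma~\ref{lem:levels}(a), we may therefore prove the proposition for a continuous $g:\bbR\to[0,1]$ that vanishes on $(-\infty,-L]$ for some $L$. We take $g$ to have compact support for (i) and (ii), and to be non-decreasing for (iii).

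\emph{Step 2: The words that matter after an edit.} Apply the edit to $e_1$. By Lemma~\ref{lem:edit}, it suffices to prove the assertions for $\be'$. Let $\calB$ be the common support of $v_0$ and $v_1$, and put
\begin{equation}
\xi:=\log\frac{v_1}{v_0},\qquad\kappa:=D(v_1\|v_0)>0,\qquad J:=\big[-\kappa k-W\sqrt k,\,-\kappa k+W\sqrt k\big],
\end{equation}
where $W\ge1$ is a parameter. Write $u_{\ba}$ and $u'_{\ba}$ for the levels before and after the edit. If the positions are distinct, then $u'_{\ba}=u_{\ba}+S_{\ba}$ with $S_{\ba}:=\sum_t\xi(a_{i_t})$. Call a random variable $\Delta$ \emph{negligible} if
\begin{equation}
\lim_{W\to\infty}\limsup_{k\to\infty}\limsup_{n\to\infty}\bbE\min\{|\Delta|,1\}=0 .
\end{equation}
Events of probability $o(1)$ can be ignored in this definition.

Use the second description in Lemma~\ref{lem:edit}, and condition on $\be'$. For a word that is typical for $\be'$, the variable $S_{\ba}$ is a sum of $k$ independent bounded terms of mean $\kappa+o(1)$. Chebyshev's inequality gives
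\begin{equation}
\Pr\{u_{\ba}\notin J\,|\,\be'\}=O\big((1+(u'_{\ba})^2)/W^2\big).
\end{equation}
Moreover, $\int_{-L}^\infty(1+u^2)\,\nu_{\be'}(\rmd u)=O(1)$ by Lemma~\ref{lem:levels}(a). Together with Lemma~\ref{lem:typical}(a), this shows that $\frac1M|\{\ba:u'_{\ba}\ge-L,\ u_{\ba}\notin J\}|$ is negligible.

Let $p$ be as in~\eqref{eqn:p} with $v=v_0$, and define
\begin{align}
\calS_m&:=\{\ba\in f^{-1}(m):u_{\ba}\in J\},&\phi_m&:=\prod_{\ba\in\calS_m}\big(1-g(u_{\ba}+S_{\ba})\big),\\
\Lambda_m&:=\sum_{\ba\in\calS_m}p(u_{\ba}),&\bar\Lambda&:=\frac1M\sum_m\Lambda_m=\int_Jp\,\rmd\nu_{\be}.
\end{align}
We have just shown that
\begin{equation}\label{eqn:neg1}
\phi(g,\be')-\frac1M\sum_m\phi_m\quad\text{is negligible},
\end{equation}
and that so is $\psi(g,\be')-\frac1M\sum_{\ba:u_{\ba}\in J}g(u_{\ba}+S_{\ba})$.

Now condition on $\be$. For fixed $k$ and $W$, the last sum has $O(M)$ terms. A typical word contributes a term of mean $p(u_{\ba})+o(1)$. A typical pair contributes two terms with covariance $o(1)$. By Lemma~\ref{lem:typical}(a) and Chebyshev's inequality,
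\begin{equation}\label{eqn:neg2}
\psi(g,\be')-\bar\Lambda\quad\text{is negligible}.
\end{equation}
Finally, Markov's inequality gives $p(u)\le\rme^{u+L}$. Hence
\begin{equation}\label{eqn:neg3}
\int_Jp^2\,\rmd\nu_{\be}=O\big(\rme^{-\kappa k+W\sqrt k}\big)\quad\text{is negligible}.
\end{equation}

\emph{Step 3: Proof of (i).} Let $m$ and $m'$ be independent uniform bins, and put $\calS:=\calS_m\cup\calS_{m'}$. By Lemma~\ref{lem:levels}(a), the mean of $\sum_{\ba\in\calS}\rme^{u_{\ba}}$ is $O(W\sqrt k)$. Except with probability $O(1/W)$, this sum is at most $W^2\sqrt k$, and then $|\calS|$ is bounded independently of $n$. With probability $1-o(1)$, we also have $m\ne m'$, and all words and all pairs of distinct words in $\calS$ are typical. Here Lemma~\ref{lem:typical}(a) handles single words and pairs from different bins, and Lemma~\ref{lem:typical}(b) handles pairs from the same bin.

Given $(f,\be,m,m')$, the columns $(a_{i_t})_{\ba\in\calS}$ are independent and identically distributed. By typicality, their one- and two-dimensional marginals converge to $v_0$ and $v_0\times v_0$. For large $k$, all levels in $J$ are at most $-\kappa k/2$. Apply Lemma~\ref{lem:poisson}, with the remark following it, to $\calS_m$ and to $\calS$. We find that
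\begin{equation}
\bbE[\phi_m\,|\,f,\be,m]-\rme^{-\Lambda_m}\quad\text{and}\quad\bbE[\phi_m\phi_{m'}\,|\,f,\be,m,m']-\rme^{-\Lambda_m-\Lambda_{m'}}
\end{equation}
are negligible. Expanding the square of $\frac1M\sum_m(\phi_m-\rme^{-\Lambda_m})$ shows that this average is negligible too. By~\eqref{eqn:neg1},
\begin{equation}\label{eqn:cox}
\phi(g,\be')-\frac1M\sum_m\rme^{-\Lambda_m}\quad\text{is negligible}.
\end{equation}
Jensen's inequality gives $\frac1M\sum_m\rme^{-\Lambda_m}\ge\rme^{-\bar\Lambda}$. With~\eqref{eqn:neg2}, it follows that $|\rme^{-\psi(g,\be')}-\phi(g,\be')|^+$ is negligible. By Lemma~\ref{lem:edit}, its law depends on $k$ only through an $o(1)$ error, and it does not depend on $W$. This proves (i).

\emph{Step 4: Proof of (ii).} The collision bound gives
\begin{equation}
\bbE\bigg[\frac1M\sum_m(\Lambda_m-\bar\Lambda)^2\,\bigg|\,\be\bigg]\le\int_Jp^2\,\rmd\nu_{\be}+(\epsilon_n-1)\bar\Lambda^2 .
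\end{equation}
The right side is negligible by~\eqref{eqn:neg3}, because $\epsilon_n\to1$ and $\bar\Lambda$ is bounded in $n$. Thus $\frac1M\sum_m\rme^{-\Lambda_m}-\rme^{-\bar\Lambda}$ is negligible. Now~\eqref{eqn:neg2} and~\eqref{eqn:cox} give (ii).

\emph{Step 5: Proof of (iii).} Fix $k$ and $W$, and let $m$ be a uniform bin. Then $|\calS_m|\le r$ except with probability $O(1/r)$. Apply Lemma~\ref{lem:pos} with an interval of levels that contains $J$. On the event $|\calS_m|\le r$, up to a set of probability $o(1)$, the column law of $\calS_m$ satisfies the hypothesis of Lemma~\ref{lem:orthant}. That lemma gives
\begin{equation}
\bbE[\phi_m\,|\,f,\be,m]\ge(1-\eps)^k\prod_{\ba\in\calS_m}(1-p(u_{\ba})).
\end{equation}
The product is at least $\rme^{-\Lambda_m}-\sum_{\ba\in\calS_m}p(u_{\ba})^2$, since $|1-y-\rme^{-y}|\le y^2$ on $[0,1]$. Average over $m$ and use Jensen's inequality. Letting $n\to\infty$, and then $\eps\to0$ and $r\to\infty$, we obtain
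\begin{equation}
\liminf_{n\to\infty}\bbE\bigg[\frac1M\sum_m\phi_m-\rme^{-\bar\Lambda}\bigg]\ge-O\big(\rme^{-\kappa k+W\sqrt k}\big).
\end{equation}
With~\eqref{eqn:neg1} and~\eqref{eqn:neg2}, this proves (iii). \hfill$\square$

\subsection{Failure without Side Information}\label{sec:example}
Let $|\calE|=1$, and let $P_A$ be non-lattice. Identity~\eqref{eqn:exact}, Lemma~\ref{lem:levels} and~\eqref{eqn:Pi} still hold, and $c_n$ is constant. Choose $L$ so that at most $M$ words have level at least $L$. Hash these words by a uniformly random injection, and hash all other words independently and uniformly. This function is universal$_2$.

Let $\psi_+$ and $\psi_-$ be the contributions to $\psi(g_\lambda)$ of the two groups of words. Then
\begin{equation}
\bbE\phi(g_\lambda)\le(1-\psi_+)\rme^{-\psi_-}\le\rme^{-\psi_+-\psi_-}.
\end{equation}
For each $\lambda$, the numbers $\psi_\pm$ have finite positive limits, so the second inequality stays strict in the limit. Hence $\liminf_n(\bbE\bar Y-\Pi)>0$, and $\limsup_n(C_\alpha-C_n^*)<0$. Both cases of Theorem~\ref{thm:univ} fail for this source.

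\section{Conclusion}\label{sec:concl}

\subsection{Summary}
At intermediate rates and orders below one, we determined the R\'enyi equivocation of every universal$_2$ hash function up to $o(1)$. The side information forces the same Poisson statistics on all such functions. The resulting constant is optimal among $\rme^{o(n)}$-almost universal$_2$ functions. For $C_\alpha$ under Condition~\ref{cond:2}, it is optimal among all hash functions.

\subsection{Future Research Directions}
\begin{enumerate}
\item We do not know whether the gap in Theorem~\ref{thm:all}(B) can be removed under Condition~\ref{cond:1} alone, even for the binary symmetric source. The proof of Theorem~\ref{thm:univ}(B) uses almost universality only through Lemma~\ref{lem:typical}(b). A better hash function would therefore have to place correlated words of bounded level in a non-vanishing fraction of its bins.
\item Theorem~\ref{thm:all}(A) would extend to the Gallager form if Proposition~\ref{prop:main}(iii) held in probability and not only in the mean.
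\end{enumerate}

\appendices

\section{Proof of Lemma~\ref{lem:poisson}}\label{app:poisson}

We use the following form of Esseen's concentration inequality~\cite{Esseen}. Consider a sum of $k$ independent and identically distributed vectors in $\bbR^r$, each of norm at most $b$ and with covariance matrix at least $\sigma^2I$, where $\sigma>0$. The sum lies in any given cube of side $L$ with probability $O(k^{-r/2})$. The constant depends only on $r$, $b$, $\sigma$ and $L$.

Let $g$ vanish outside $[-L,L]$. Given the columns, declare each $j$ a \emph{hit}, independently, with probability $g(u_j+S_j)$. Let $F_j$ be the event that $j$ is a hit, and let $X$ be the number of hits. Put $p_j:=\Pr(F_j)=p(u_j)$ and $\Lambda:=\sum_jp_j$. We must show that $\Pr\{X=0\}-\rme^{-\Lambda}\to0$ along every sequence of instances with $k\to\infty$. All constants below depend only on the fixed data and on the tuple size $r$.

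Tilt $v$ by $\rme^\xi$. On $F_j$ we have $\rme^{-S_j}\le\rme^{u_j+L}$, so Esseen's inequality gives $p_j=O(\rme^{u_j}k^{-1/2})$. Consequently,
\begin{equation}\label{eqn:small}
\Lambda=O(1),\qquad\max_jp_j=O(\rme^{-\kappa k/2}).
\end{equation}

\subsection{Regular Tuples}
For an ordered tuple $T$ of distinct elements of $\calS$ and for $j\notin T$, define
\begin{equation}
\tau(j|T):=\max_{z,b}\bigg|\frac{\pi\{A_j=b\,|\,A_T=z\}}{v(b)}-1\bigg|,
\end{equation}
where $z$ ranges over the patterns of positive probability. Call $T=(j_1,\dots,j_r)$ \emph{regular} if $\tau(j_l|j_1,\dots,j_{l-1})\le k^{-2}$ for all $l$. The empty tuple is regular.

Let $T$ be regular. Then
\begin{equation}\label{eqn:regular}
\pi\{A_T=z\}=(1+O(k^{-2}))\prod_lv(z_l),
\end{equation}
which is bounded below. For each $b$, pairwise independence makes the functions $\mathbf 1\{A_j=b\}-v(b)$, $j\in\calS$, orthogonal in $L^2(\pi)$, and their norms are at most $1$. Apply Bessel's inequality to $\mathbf 1\{A_T=z\}$, and sum over $z$ and $b$. This gives
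\begin{equation}\label{eqn:bessel}
\sum_{j\notin T}\tau(j|T)^2=O(1).
\end{equation}

\subsection{Extending a Regular Tuple}
Let $T$ be a regular $r$-tuple, put $F_T:=\bigcap_{l\in T}F_l$, and write $\tau=\tau(j|T)$. Given the rows indexed by $T$, the law of row $j$ has density between $(|1-\tau|^+)^k$ and $(1+\tau)^k$ with respect to $v^k$. Hence
\begin{equation}\label{eqn:ratio}
(|1-\tau|^+)^k\,p_j\Pr(F_T)\le\Pr(F_T\cap F_j)\le(1+\tau)^k\,p_j\Pr(F_T).
\end{equation}
We divide the elements $j\notin T$ into three classes.

\emph{Class 1: $\tau\le k^{-2}$.} By~\eqref{eqn:bessel}, all but $O(k^4)$ elements of $\calS$ are in this class. By~\eqref{eqn:small} and~\eqref{eqn:ratio}, the sum of $\Pr(F_T\cap F_j)$ over the class is $(\Lambda+o(1))\Pr(F_T)$.

\emph{Class 2: $k^{-2}<\tau\le\kappa/4$.} The corresponding sum is $O(k^4\rme^{\kappa k/4}\rme^{-\kappa k/2})\Pr(F_T)=o(1)\Pr(F_T)$.

\emph{Class 3: $\tau>\kappa/4$.} By~\eqref{eqn:bessel}, there are $O(1)$ such elements. Tilt $\pi$ by $\exp(\sum_{l\in T}\xi(A_l))$. By~\eqref{eqn:regular}, the normalizing constant is $1+O(k^{-2})$, so its $k$-th power is bounded. Under $\pi$, pairwise independence shows that the vector $(\xi(A_l))_{l\in T\cup\{j\}}$ has covariance $\mathsf{Var}_v(\xi)I$. The tilted law has density bounded below with respect to $\pi$. Its covariance matrix is therefore at least a fixed positive multiple of $I$. On $F_T\cap F_j$, the vector $(S_l)_{l\in T\cup\{j\}}$ lies in a cube of side $2L$, and $\rme^{-S_l}\le\rme^{u_l+L}$. Esseen's inequality in dimension $r+1$ gives
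\begin{equation}
\Pr(F_T\cap F_j)=O\Big(k^{-(r+1)/2}\prod_{l\in T}\rme^{u_l}\Big).
\end{equation}
The sum over this class and over all regular $r$-tuples is thus $O\big(k^{-(r+1)/2}(W^2\sqrt k)^r\big)=O(k^{-1/2})$.

\subsection{Convergence of Factorial Moments}
Let $G_r$ be the number of regular $r$-tuples of hits, with $G_0=1$. Put $G'_{r+1}:=G_r(X-r)-G_{r+1}$. This counts the irregular extensions of a regular $r$-tuple of hits by one more hit. The three estimates above give, by induction on $r$,
\begin{equation}
\bbE G_r=\Lambda^r+o(1),\qquad\bbE G'_{r+1}=o(1).
\end{equation}
If $G'_1=\dots=G'_r=0$, then $G_r=X(X-1)\cdots(X-r+1)$. This identity therefore holds with probability $1-o(1)$. Since $G_r\le X^r$, we also have, for $r\ge1$,
\begin{equation}
\bbE G_r^{1+1/r}\le\bbE[G_rX]=\bbE[G_{r+1}+G'_{r+1}+rG_r]=O(1).
\end{equation}
Thus $G_r$ is uniformly integrable.

As $\bbE X=\Lambda=O(1)$, every subsequence has a further subsequence along which $\Lambda\to\Lambda_\infty$ and $X$ converges in distribution. The limit has factorial moments $\Lambda_\infty^r$, so it is Poisson with mean $\Lambda_\infty$. Hence $\Pr\{X=0\}-\rme^{-\Lambda}\to0$. \hfill$\square$

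\section{Proof of Lemma~\ref{lem:orthant}}
Fix real numbers $y_j$. Since $g$ is non-decreasing, each function $b\mapsto1-g(y_j+\xi(b))$ has the form $s_j+t_j\mathbf 1\{b\in\calD\}$ with $s_j,t_j\ge0$. The product $\prod_j(1-g(y_j+\xi(A_j)))$ is therefore a non-negative combination of the indicators $\mathbf 1\{A_j\in\calD\text{ for all }j\in T\}$. By hypothesis, its mean under $\pi$ is at least $1-\eps$ times its mean under $v^{\calS}$.

Replace the $k$ columns one at a time by columns with law $v^{\calS}$, conditioning each time on the other columns. Each replacement costs at most a factor $1-\eps$. After the last one, the rows are independent and the mean is $\prod_j(1-p(u_j))$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:levels}}
The measure $\rme^u\nu_{\be}(\rmd u)$ is $\sqrt n$ times the law of $U:=u(A^n,\be)$, where $A^n\sim Q^n_{A|E}(\cdot|\be)$.

\subsection{Proof of (a)}
Since $V_2>0$, some $Q_{A|E=e}$ is not uniform on its support. The positions in $I(\be,e)$ contribute to $U$ an independent sum of at least $nQ_E(e)/2$ non-degenerate, identically distributed terms. Esseen's inequality (Appendix~\ref{app:poisson}) gives (a).

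\subsection{Proof of (b)}
We follow the classical proof of the local limit theorem~\cite[Ch.~XV]{Feller}. The mean of $U$ is $\sqrt n(x_n+o(1))$. The characteristic function of $U-\bbE U$ is $\chi(t)=\prod_e\chi_e(t)^{|I(\be,e)|}$, where $\chi_e$ is the characteristic function of $\log Q_{A|E}(A|e)+\eta(e)$ under $Q_{A|E=e}$. Uniformly over $\calG_n$, it has three properties:
\begin{enumerate}
\item $\chi(t/\sqrt n)\to\rme^{-V_2t^2/2}$ for each $t$;
\item $|\chi(t)|\le\rme^{-nV_2t^2/4}$ in a fixed neighborhood of $0$;
\item $\chi$ is exponentially small on each compact set that avoids $(2\pi/h)\bbZ$ if $h>0$, or avoids $0$ if $h=0$.
\end{enumerate}
The third property holds because, by the definition of $h$, only the excluded points satisfy $|\chi_e(t)|=1$ for all $e$.

If $h>0$, then $U\in w_n+h\bbZ$. Fourier inversion over $[-\pi/h,\pi/h]$ and dominated convergence give $\sqrt n\Pr\{U=u\}=hc_n+o(1)$ for bounded $u$ in this set. This proves (b).

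If $h=0$, the same computation gives $\sqrt n\,\bbE\zeta_1(U)=c_n\int\zeta_1(u)\,\rmd u+o(1)$ for every continuous integrable $\zeta_1$ whose Fourier transform has compact support. Take $\zeta_1$ to be the convolution of $\zeta_0(u):=\zeta(u)\rme^{-u}$ with a Fej\'er kernel. Then $\sum_{y\in\bbZ}\sup_{[y,y+1]}|\zeta_1-\zeta_0|$ can be made arbitrarily small. Part (a) bounds the resulting error, and (b) follows. \hfill$\square$

\end{document}
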